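\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newcommand\CC{{\mathcal C}}
\newcommand\DD{{\mathcal D}}
\newcommand\EE{{\mathcal E}}
\newcommand\FF{{\mathcal F}}
\newcommand\GG{{\mathcal G}}
\newcommand\II{{\mathcal I}}
\newcommand\KK{{\mathcal K}}
\newcommand\RRR{{\mathbb R}}
\newcommand\ZZZ{{\mathbb Z}}
\newcommand\TTT{{\mathbb T}}
\newcommand\bbbb{\mathfrak{b}}
\newcommand\cccc{\mathfrak{c}}
\newcommand\dddd{\mathfrak{d}}
\newcommand\eeee{\mathfrak{e}}
\newcommand\pppp{\mathfrak{p}}
\newcommand\tttt{\mathfrak{t}}
\newcommand\addN{\mathrm{add}(\mathcal N)}
\newcommand\cof{\mathrm{cof}}
\newcommand\res{\mathord{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\par\noindent\textbf{Proof.}}{\hfill$\square$\par\medskip}
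\newenvironment{proofof}[1]{\par\medskip\noindent\textbf{Proof of #1.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Non-meager P-filters and Limits in Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an old open question whether ZFC proves that there is a non-meager
P-filter. We show that there is one whenever $\pppp>\omega_1$, or
$\addN>\omega_1$, or the evasion number exceeds $\omega_1$. There is also one
whenever $C_p(X,\RRR)$ is Fr\'echet for some uncountable $X\subseteq2^\omega$.
Under any of these hypotheses, the filter may be chosen so that $x^n$ converges
to $1$ along it for every element $x$ of every compact metric group. We also
prove in ZFC that $\bbbb$ is the least size of a subgroup of the circle which
is not one of the groups $\DD^\TTT_\FF$ of Hart and Kunen.
\end{abstract}

\section{Introduction}
\label{sec-intro}
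This paper gives a partial answer to the question of Just, Mathias, Prikry, and
Simon \cite{JMPS} on the existence of non-meager P-filters, and connects that
question with the work of Hart and Kunen \cite{HK} on pointwise limits. We
write $C_p(X,Y)$ for the space of continuous maps from $X$ to $Y$ under
pointwise convergence. For the cardinals $\pppp,\tttt,\bbbb,\dddd$, and for the
additivity $\addN$ of Lebesgue measure, see \cite{BJ,BL2}.

\begin{definition}
A \emph{P-filter} is a filter $\FF\subset[\omega]^\omega$, containing the
cofinite sets, such that whenever $B_0,B_1,\ldots\in\FF$, some $B\in\FF$
satisfies $B\subseteq^*B_k$ for all $k$. A filter is \emph{meager} iff it is
meager as a subset of $2^\omega$.
\end{definition}

The starting point of \cite{HK} is that the following can fail:
\begin{itemize}
\item[$(*)$] Every limit point of a sequence in $C_p(X,Y)$ is the limit of a
subsequence.
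\end{itemize}
Two substitutes for $(*)$ are proved there (Propositions 1.2 and 5.1):

\begin{proposition}[Hart and Kunen]
\label{prop-HK}
Let $g$ be a limit point of $\langle f_n:n\in\omega\rangle$ in $C_p(X,Y)$, with
$X$ compact and $Y$ metric. Then some $F_\sigma$ filter
$\FF\subset[\omega]^\omega$ satisfies
\[
\forall x\in X\ \exists B\in\FF\
[\,\langle f_n(x):n\in B\rangle\to g(x)\,]\ . \tag{$\dagger$}
\]
If $\pppp=\cccc$, then some P-point ultrafilter satisfies $(\dagger)$.
\end{proposition}

An $F_\sigma$ filter extending the cofinite filter is meager, and P-points need
not exist, by a theorem of Shelah (see \cite{BJ}). The natural weakening of
``P-point'' is ``non-meager P-filter'', and here the existence problem is open.
By \cite{JMPS} (see also \cite{BJ}, \S4.4), there is a non-meager P-filter if
\[
\tttt=\bbbb \qquad\mbox{or}\qquad \bbbb<\dddd \qquad\mbox{or}\qquad
\cof([\dddd]^\omega)=\dddd\ . \tag{$\ddagger$}
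\]
These conditions all refer to $\bbbb$ or $\dddd$. Our main result has
hypotheses of a different kind: each of them is used only for a single set of
$\aleph_1$ reals.

Recall that $X\subseteq2^\omega$ is a \emph{$\gamma$-set} iff $C_p(X,\RRR)$ is
Fr\'echet (Gerlits and Nagy \cite{GN}), so that $(*)$ holds with $Y=\RRR$. It
is \emph{null-additive} iff $X+N$ is null for each null $N\subseteq2^\omega$.
The definition of Blass's evasion number $\eeee$ is recalled in Section
\ref{sec-filters}.

\begin{theorem}
\label{thm-main}
Assume at least one of the following:
\begin{itemize}
\item[1.] $\pppp>\omega_1$ (which follows from $\mathrm{MA}(\aleph_1)$).
\item[2.] $\addN>\omega_1$.
\item[3.] $\eeee>\omega_1$.
\item[4.] There is an uncountable $\gamma$-set.
\item[5.] There is an uncountable null-additive set.
\end{itemize}
Then there is a non-meager P-filter. In fact, every $F_\sigma$ filter of
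infinite sets is contained in one.
\end{theorem}

This is proved in Section \ref{sec-filters}. It does not settle the problem in
ZFC. Together with $(\ddagger)$, it reduces the problem to the following
situation.

\begin{corollary}
\label{cor-none}
If every P-filter is meager, then all $\gamma$-sets and all null-additive sets
are countable, and
\[
\omega_1=\pppp=\addN=\eeee\ <\ \aleph_\omega\ <\ \bbbb=\dddd\ <\
\cof([\dddd]^\omega)\ .
\]
\end{corollary}

There are consequences in $C_p$ theory. If $\FF$ is a non-meager P-filter, then
$C_p(\omega\cup\{\FF\},\RRR)$ is hereditarily Baire (Marciszewski \cite{MA}),
and $\FF$ and $\FF^\omega$ are countable dense homogeneous
(Hern\'andez-Guti\'errez and Hru\v s\'ak \cite{HH}; see \cite{KMZ} for the
converse and for other equivalents). So, case (4) yields:

\begin{corollary}
If $C_p(X,\RRR)$ is Fr\'echet for some uncountable $X\subseteq2^\omega$, then
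$C_p(Z,\RRR)$ is hereditarily Baire for some countable non-discrete regular $Z$.
\end{corollary}

In the essential case, where $\bbbb>\omega_1$, our filter is defined directly
from a set of $\aleph_1$ reals, with no transfinite recursion. The closest
earlier construction known to us is that of Raisonnier \cite{RA}, who attached
a filter to each uncountable set of reals and showed that it is rapid under an
additivity hypothesis on measure. Ours is a subfilter of his, defined using
Blass's notion of prediction \cite{BL1}. It is a P-filter because countably many
predictors can be pasted together.

We turn next to groups, with the notation of \cite{HK}.

\begin{definition}
For a topological group $X$ and $B\in[\omega]^\omega$, put
$\CC^X_B=\{x\in X:\langle x^n:n\in B\rangle\to1\}$. For a filter
$\FF\subset[\omega]^\omega$, put $\DD^X_\FF=\bigcup_{B\in\FF}\CC^X_B$.
\end{definition}

\begin{corollary}
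\label{cor-limits}
Assume one of (1)--(5) of Theorem \ref{thm-main}. Then the filter in
Proposition \ref{prop-HK} may be taken to be a non-meager P-filter. Also, there
is a non-meager P-filter $\FF$ such that $\DD^X_\FF=X$ for every compact metric
group $X$.
\end{corollary}

Finally, one may ask which subgroups of the circle $\TTT$ have the form
$\DD^\TTT_\FF$. B\'\i r\'o, Deshouillers, and S\'os \cite{BDS} proved that each
countable subgroup is some $\CC^\TTT_B$. With filters, the exact threshold is
$\bbbb$:

\begin{theorem}
\label{thm-b}
Every subgroup of $\TTT$ of size less than $\bbbb$ equals $\DD^\TTT_\FF$ for
some filter $\FF\subset[\omega]^\omega$. Some subgroup of size $\bbbb$ is not
of this form.
\end{theorem}

Corollary \ref{cor-limits} and Theorem \ref{thm-b} are proved in Section
\ref{sec-groups}.

\section{Filters}
\label{sec-filters}
An \emph{interval partition} is a partition $\langle I_k:k\in\omega\rangle$ of
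$\omega$ into consecutive non-empty finite intervals. We use Talagrand's
criterion for meagerness (\cite{TA}; see also \cite{BJ}, \S4.1).

\begin{lemma}
\label{lemma-tal}
For a filter $\FF\subset[\omega]^\omega$ containing the cofinite sets, the
following are equivalent:
\begin{itemize}
\item[a.] $\FF$ is meager.
\item[b.] For some interval partition, each member of $\FF$ meets all but
finitely many of the intervals.
\item[c.] For some infinite sequence of disjoint finite sets, each member of
$\FF$ meets all but finitely many of the sets.
\end{itemize}
\end{lemma}

Here is the basic construction.

\begin{definition}
\label{def-ideal}
Let $\pi:2^{<\omega}\to2$, $x\in2^\omega$, and $D\subseteq\omega$. Then $\pi$
\emph{predicts $x$ on $D$} iff $\pi(x\res n)=x(n)$ for all but finitely many
$n\in D$. For $X\subseteq2^\omega$, let $\II_X$ be the set of all $D$ such that
some one $\pi$ predicts every $x\in X$ on $D$. Let
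$\FF_X=\{\omega\setminus D:D\in\II_X\}$.
\end{definition}

\begin{lemma}
\label{lemma-filter}
If $X$ is uncountable, then $\FF_X$ is a filter of infinite sets containing the
cofinite sets.
\end{lemma}
\begin{proof}
Clearly, $\II_X$ contains the finite sets and is closed under subsets. Say
$\pi_0,\pi_1$ witness that $D_0,D_1\in\II_X$. Let $\pi(s)=\pi_0(s)$ when the
length of $s$ is in $D_0$, and let $\pi(s)=\pi_1(s)$ otherwise. Then $\pi$
witnesses that $D_0\cup D_1\in\II_X$.

If $\pi$ predicts $x$ on $\omega$, then $x$ is determined recursively by $\pi$
and a finite initial segment of $x$. So, a given $\pi$ predicts only countably
many $x$ on $\omega$, and hence $\omega\notin\II_X$.
\end{proof}

\begin{lemma}
\label{lemma-P}
If $\omega<|X|<\bbbb$, then $\FF_X$ is a P-filter.
\end{lemma}
\begin{proof}
Let $D_k\in\II_X$ for $k\in\omega$. We need a $D\in\II_X$ with
$D_k\subseteq^*D$ for all $k$. Replacing $D_k$ by
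$D_k\setminus\bigcup_{j<k}D_j$, we may assume that the $D_k$ are disjoint. Fix
a witness $\pi_k$ for each $D_k$. For $x\in X$, choose $g_x\in\omega^\omega$ so
that
\[
\forall k\ \forall n\in D_k\
[\,n\ge g_x(k)\ \Longrightarrow\ \pi_k(x\res n)=x(n)\,]\ .
\]
Since $|X|<\bbbb$, there is an $h\in\omega^\omega$ with $g_x\le^*h$ for all
$x\in X$. Let
\[
D=\bigcup_{k\in\omega}\{n\in D_k:n\ge h(k)\}\ .
\]
Then each $D_k\subseteq^*D$. Let $\pi(s)=\pi_k(s)$ when the length of $s$ is in
$D_k$, and let $\pi(s)=0$ when there is no such $k$.

Fix $x\in X$. If $g_x(k)\le h(k)$, then $\pi$ makes no error on $x$ in
$D\cap D_k$. There are finitely many other $k$, and for each of these, $\pi$
makes finitely many errors on $x$ in $D_k$. Thus, $\pi$ predicts $x$ on $D$.
\end{proof}

\begin{definition}
$X\subseteq2^\omega$ is \emph{block predictable} iff for every interval
partition $\langle I_k:k\in\omega\rangle$, there is an infinite $A$ such that
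$\bigcup_{k\in A}I_k\in\II_X$.
\end{definition}

Note that subsets of block predictable sets are block predictable.

\begin{theorem}
\label{thm-block}
If there is an uncountable block predictable set, then there is a non-meager
P-filter.
\end{theorem}
\begin{proof}
First, assume that $\bbbb>\omega_1$. Fix a block predictable $X$ of size
$\omega_1$. By Lemma \ref{lemma-P}, $\FF_X$ is a P-filter. For each interval
partition, some member of $\FF_X$ misses infinitely many of the intervals, so
$\FF_X$ is non-meager by Lemma \ref{lemma-tal}.

If $\bbbb=\omega_1$, then $(\ddagger)$ applies, and the argument is short. Let
$\{h_\alpha:\alpha<\omega_1\}$ be unbounded in $(\omega^\omega,\le^*)$. Choose a
$\subseteq^*$-decreasing sequence of infinite sets $B_\alpha$, with the
increasing enumeration of $B_\alpha$ above $h_\alpha$. These and the cofinite
sets generate a P-filter. If every $B_\alpha$ met almost all intervals of a
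partition $\langle I_k:k\in\omega\rangle$, then the function
$j\mapsto\max I_{2j}$ would bound all the $h_\alpha$. So, this filter is
non-meager.
\end{proof}

Next, we find block predictable sets. The following form of the definition is
easier to verify. For an interval $I$ and a function
$\varphi:2^{\min I}\to2^I$, say that $x$ \emph{obeys} $\varphi$ iff
$x\res I=\varphi(x\res\min I)$.

\begin{lemma}
\label{lemma-obey}
Suppose that for each interval partition $\langle I_k:k\in\omega\rangle$, there
are an infinite $A$ and functions $\varphi_k:2^{\min I_k}\to2^{I_k}$ (for
$k\in A$) such that every $x\in X$ obeys all but finitely many $\varphi_k$. Then
$X$ is block predictable.
\end{lemma}
\begin{proof}
If $s$ has length $n\in I_k$, where $k\in A$, let
$\pi(s)=\varphi_k(s\res\min I_k)(n)$. Define $\pi$ arbitrarily elsewhere. When
$x$ obeys $\varphi_k$, this $\pi$ makes no error on $x$ in $I_k$.
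\end{proof}

This is where limits in function spaces come in:

\begin{lemma}
\label{lemma-gamma}
If $X\subseteq2^\omega$ and $(*)$ holds in $C_p(X,2)$, then $X$ is block
predictable. In particular, every $\gamma$-set is block predictable.
\end{lemma}
\begin{proof}
Fix an interval partition. List without repetition, as $(k_n,\psi_n)$ for
$n\in\omega$, all pairs $(k,\psi)$ with $\psi:2^{\min I_k}\to2^{I_k}$. Each $k$
occurs only finitely often. Define $f_n\in C_p(X,2)$ by letting $f_n(x)=0$ iff
$x$ obeys $\psi_n$.

Let $Z\subseteq X$ be finite. For all large $k$, the members of $Z$ have
distinct restrictions to $\min I_k$, so some $\psi:2^{\min I_k}\to2^{I_k}$ is
obeyed by all of them. Hence, the zero function is a limit point of
$\langle f_n:n\in\omega\rangle$.

By $(*)$, there is an infinite $B$ with $\langle f_n:n\in B\rangle\to0$.
Shrinking $B$, we may assume that the $k_n$, for $n\in B$, are distinct. Now
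apply Lemma \ref{lemma-obey}, with $A=\{k_n:n\in B\}$ and
$\varphi_{k_n}=\psi_n$.
\end{proof}

Following Blass \cite{BL1}, call $W\subseteq\omega^\omega$ \emph{predictable}
iff there are an infinite $A$ and functions $p_k:\omega^k\to\omega$ (for
$k\in A$) such that each $w\in W$ satisfies $w(k)=p_k(w\res k)$ for all but
finitely many $k\in A$. The \emph{evasion number} $\eeee$ is the least size of a
set which is not predictable.

\begin{lemma}
\label{lemma-e}
If $X\subseteq2^\omega$ and $|X|<\eeee$, then $X$ is block predictable.
\end{lemma}
\begin{proof}
Given an interval partition, identify each $2^{I_k}$ with a finite subset of
$\omega$, and let $w_x(k)=x\res I_k$. Then $\{w_x:x\in X\}$ is predictable.
Since $w_x\res k$ is determined by $x\res\min I_k$, the functions $p_k$ supply
the $\varphi_k$ of Lemma \ref{lemma-obey}.
\end{proof}

\begin{lemma}
\label{lemma-null}
Every null-additive set is block predictable.
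\end{lemma}
\begin{proof}
We use a theorem of Shelah (\cite{SH}; see also \cite{BJ}, \S2.7): if $X$ is
null-additive and $\langle J_j:j\in\omega\rangle$ is an interval partition,
then there are $T_j\subseteq2^{J_j}$ with $|T_j|\le2^j$ such that each $x\in X$
satisfies $x\res J_j\in T_j$ for all but finitely many $j$.

Given $\langle I_k:k\in\omega\rangle$, apply this with each $J_j$ a union of
$2^j$ consecutive $I_k$. Fewer than $2^j$ coordinates occur as the first place
where two members of $T_j$ differ, so some $I_{k(j)}\subseteq J_j$ contains no
such coordinate. Then, for $t\in T_j$, the restriction $t\res I_{k(j)}$ is
determined by the part of $t$ below $\min I_{k(j)}$. This gives a function
$\varphi_{k(j)}$ which is obeyed by every $x$ with $x\res J_j\in T_j$. Now apply
Lemma \ref{lemma-obey}.
\end{proof}

It remains to extend a given $F_\sigma$ filter. The choice of the sets $S_k$
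below follows the proof of Proposition 1.2 of \cite{HK}.

\begin{lemma}
\label{lemma-extend}
If there is a non-meager P-filter $\GG$, then every $F_\sigma$ filter
$\EE\subset[\omega]^\omega$ is contained in a non-meager P-filter.
\end{lemma}
\begin{proof}
Write $\EE=\bigcup_k\KK_k$, where the $\KK_k$ are compact and increasing, with
$\omega\in\KK_0$. Any $k+1$ members of $\KK_k$ have infinite intersection. So,
by compactness of $(\KK_k)^{k+1}$, we may inductively choose disjoint finite
sets $S_k$ such that each such intersection meets $S_k$. For a finite
$Z\subseteq\KK_k$, let $S_k(Z)$ be the set of $n\in S_k$ which lie in every
member of $Z$. Then $S_k(Z)\ne\emptyset$ whenever $|Z|\le k+1$.

Call $\vec Z=\langle Z_k:k\in\omega\rangle$ \emph{small} iff each $Z_k$ is a
finite subset of $\KK_k$ and $|Z_k|/k\to0$. Let $\FF$ be the family of all
supersets of the sets
\[
B(A,\vec Z)=\bigcup_{k\in A}S_k(Z_k)\qquad(A\in\GG,\ \vec Z\mbox{ small})\ .
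\]
These sets are infinite, and the termwise union of two small sequences is
small. So, $\FF$ is a filter of infinite sets, and it contains the cofinite sets
because $\GG$ does. If $E\in\KK_j$, then taking $A=\omega\setminus j$ and
$Z_k=\{E\}$ for $k\ge j$ shows that $E\in\FF$. Thus, $\EE\subseteq\FF$.

To see that $\FF$ is a P-filter, consider sets $B(A_j,\vec Z^j)$ for
$j\in\omega$. Choose $A\in\GG$ with $A\subseteq^*A_j$ for all $j$. Let
$Z_k=\bigcup_{j\le r(k)}Z^j_k$, where $r(k)\to\infty$ so slowly that $\vec Z$
is small. Then $B(A,\vec Z)\subseteq^*B(A_j,\vec Z^j)$ for all $j$.

Finally, suppose that every member of $\FF$ meets almost all intervals of a
partition $\langle I_i:i\in\omega\rangle$. Let
$L_i=\{k:S_k\cap I_i\ne\emptyset\}$. Since $\bigcup_{k\in A}S_k\in\FF$ for
$A\in\GG$, every member of $\GG$ meets almost all $L_i$. Each $L_i$ is finite,
and each $k$ is in only finitely many $L_i$, so the $L_i$ have an infinite
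disjoint subsequence. By Lemma \ref{lemma-tal}, $\GG$ is meager, a
contradiction.
\end{proof}

\begin{proofof}{Theorem \ref{thm-main}}
Every subset of $2^\omega$ of size less than $\pppp$ is a $\gamma$-set (see
Galvin and Miller \cite{GM}), so (1) implies (4). Every set of size less than
$\addN$ is null-additive, so (2) implies (5). In cases (3), (4), and (5), there
is an uncountable block predictable set, by Lemmas \ref{lemma-e},
\ref{lemma-gamma}, and \ref{lemma-null} respectively. Now apply Theorem
\ref{thm-block} and Lemma \ref{lemma-extend}.
\end{proofof}

\begin{proofof}{Corollary \ref{cor-none}}
All of (1)--(5) fail, by Theorem \ref{thm-main}. By $(\ddagger)$, we have
$\bbbb=\dddd<\cof([\dddd]^\omega)$. Since $\bbbb$ is regular and
$\cof([\aleph_n]^\omega)=\aleph_n$ for $1\le n<\omega$, it follows that
$\bbbb>\aleph_\omega$.
\end{proofof}

\section{Groups}
\label{sec-groups}

\begin{proofof}{Corollary \ref{cor-limits}}
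Condition $(\dagger)$ is preserved when $\FF$ is enlarged, so the first
statement follows from Proposition \ref{prop-HK} and Theorem \ref{thm-main}.
Applying it to the maps $x\mapsto x^n$ on $\TTT^\omega$, which have the constant
map $1$ as a limit point, we get a non-meager P-filter $\FF$ with
$\DD^{\TTT^\omega}_\FF=\TTT^\omega$. By Lemma 3.2 of \cite{HK}, this equality
implies that $\DD^X_\FF=X$ for all compact metric groups $X$.
\end{proofof}

From now on, write $\TTT$ additively as $\RRR/\ZZZ$, let $\|x\|$ be the
distance from $x$ to $0$, and omit the superscript $\TTT$. The two halves of
Theorem \ref{thm-b} are proved separately.

\begin{lemma}
\label{lemma-small}
If $H$ is a subgroup of $\TTT$ and $|H|<\bbbb$, then $H=\DD_\FF$ for some filter
$\FF\subset[\omega]^\omega$.
\end{lemma}
\begin{proof}
For each finite $Z\subseteq H$, use \cite{BDS} to fix an infinite $A_Z$ such
that $\CC_{A_Z}$ is the subgroup generated by $Z$. Choose
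$g_Z\in\omega^\omega$ so that $\|nx\|\le2^{-k}$ whenever $x\in Z$, $n\in A_Z$,
and $n\ge g_Z(k)$. Let $h$ be strictly increasing, with $h(0)=0$ and
$g_Z\le^*h$ for all $Z$. Put $\varepsilon_n=2^{-k}$ for $h(k)\le n<h(k+1)$, and
let
\[
B_Z=\{n\in\omega:\forall x\in Z\ [\,\|nx\|\le\varepsilon_n\,]\}\ .
\]
Then $A_Z\subseteq^*B_Z$, so $B_Z$ is infinite and
$Z\subseteq\CC_{B_Z}\subseteq\CC_{A_Z}\subseteq H$. Since
$B_Z\cap B_{Z'}=B_{Z\cup Z'}$, the $B_Z$ form a base for a filter $\FF$, and
$\DD_\FF=H$.
\end{proof}

For the other half, define a norm on $\CC_B$ by
$\rho_B(x)=\sup\{\|nx\|:n\in B\cup\{1\}\}$.

\begin{lemma}
\label{lemma-free}
If $\CC_B$ is contained in a free abelian subgroup of $\TTT$, then $\rho_B$ is
bounded away from $0$ on $\CC_B\setminus\{0\}$.
\end{lemma}
\begin{proof}
A uniform limit of sequences converging to $0$ converges to $0$, so $\CC_B$ is
complete under $\rho_B$. By Dudley \cite{DU}, every homomorphism from a complete
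metric group to a discrete free abelian group is continuous. Apply this to the
inclusion map.
\end{proof}

\begin{lemma}
\label{lemma-large}
There is a free abelian subgroup $H$ of $\TTT$ of size $\bbbb$ which is not
$\DD_\FF$ for any filter $\FF\subset[\omega]^\omega$.
\end{lemma}
\begin{proof}
Fix $a\in\TTT$ of infinite order. For $N\ge1$, choose $M(N)$ so that every
closed arc of length $1/(8N)$ contains some $ma$ with $1\le m\le M(N)$. Given
integers $\langle N_j:j\in\omega\rangle$ with $N_0\ge8$ and $N_{j+1}\ge8N_j$,
consider the set of $x\in\TTT$ such that
\[
\forall j\ \exists m\ [\,1\le m\le M(N_j)\ \wedge\
\|x-ma\|\le1/N_{j+1}\,]\ . \tag{$\diamond$}
\]
This set has size $\cccc$, because each closed arc of radius $1/N_j$ contains
two disjoint closed arcs of radius $1/N_{j+1}$ centered at such multiples of
$a$.

Choose such sequences $\langle N^\alpha_j:j\in\omega\rangle$, for
$\alpha<\bbbb$, forming an unbounded family in $(\omega^\omega,\le^*)$. Since
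$\bbbb\le\cccc$, we may inductively choose $x_\alpha$ satisfying $(\diamond)$
for the $\alpha^{\mathrm{th}}$ sequence, so that $a$ and the $x_\alpha$ are
independent over $\ZZZ$. Let $H$ be the group that they generate.

Suppose that $H=\DD_\FF$. Fix $B_0\in\FF$ with $a\in\CC_{B_0}$. Choose an
increasing function $t$, with $t(N)\ge N$, such that
\[
\forall n\in B_0\ [\,n\ge t(N)\ \Longrightarrow\ M(N)\,\|na\|\le1/N\,]\ ,
\]
and let $g(N)=N\,t(N)$. For some $\alpha$, the set
$J=\{j:N^\alpha_{j+1}\ge g(N^\alpha_j)\}$ is infinite. Otherwise, all our
sequences would be eventually bounded by $j\mapsto g^{(j)}(j)$, where $g^{(j)}$
is the $j^{\mathrm{th}}$ iterate of $g$.

Fix this $\alpha$, and write $x=x_\alpha$ and $N_j=N^\alpha_j$. Choose
$B\subseteq B_0$ in $\FF$ with $x\in\CC_B$. Let $m_j$ be given by $(\diamond)$,
and let $z_j=x-m_ja$. Then $z_j\in\CC_B\setminus\{0\}$. Consider $j\in J$. If
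$n\le t(N_j)$, then
\[
\|nz_j\|\le t(N_j)/N_{j+1}\le1/N_j\ .
\]
If $n\in B$ and $n>t(N_j)$, then
\[
\|nz_j\|\le\|nx\|+M(N_j)\,\|na\|\le\|nx\|+1/N_j\ .
\]
Since $x\in\CC_B$ and $t(N_j)\to\infty$, we get
$\langle\rho_B(z_j):j\in J\rangle\to0$. But $\CC_B\subseteq H$, so this
contradicts Lemma \ref{lemma-free}.
\end{proof}

\begin{proofof}{Theorem \ref{thm-b}}
Combine Lemmas \ref{lemma-small} and \ref{lemma-large}.
\end{proofof}

\end{document}
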